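\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Hitting Short Cycles in Undirected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given an undirected graph on $n$ vertices and a bound $g$, we wish to delete a cheapest set of edges, or of vertices, so that no cycle of length at most $g$ remains. The approximation guarantees previously known to us grow linearly with $g$. We determine the approximability of both versions up to a factor of $O(\log\log n)$, and we prove a packing--covering duality that does not depend on $g$:
\begin{itemize}
\item There is a deterministic $O(\log n)$-approximation for arbitrary lengths and costs. It meets the length bound exactly.
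\item There is no $o(\log n/\log\log n)$-approximation, even for unit lengths and costs, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\item Every graph has either $k$ disjoint cycles of length at most $g$, or $O(k\log^2k)$ vertices meeting all such cycles. The same holds for edges, and the hidden constant is absolute.
\end{itemize}
A randomized version of the algorithm extends to short circuits in regular matroids.
\end{abstract}

\section{Introduction}

The problem of destroying all cycles of an undirected graph is well understood. A cheapest set of edges that does so is the complement of a maximum spanning forest, and a cheapest set of vertices can be approximated within a factor of two~\cite{BBF}. On the structural side, Erd\H{o}s and P\'osa~\cite{EP65} proved that a graph without $k$ disjoint cycles has $O(k\log k)$ vertices meeting every cycle.

Less is known when only the short cycles have to be destroyed. Let $G=(V,E)$ have positive edge lengths $\ell$, and call a cycle \emph{short} if its length is at most a given bound $g$. In the \emph{edge version} of \textsc{Short Cycle Transversal}, edges have costs and we seek a cheapest set of edges meeting every short cycle. The \emph{vertex version} is defined in the same way. Thus, the task is to raise the girth above $g$ as cheaply as possible. The edge version arises in genome assembly~\cite{PTT}.

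With unit lengths, every short cycle has at most $g$ elements, so standard hitting set algorithms give a $g$-approximation. Krivelevich~\cite{Kri} obtained a factor of two for covering triangles by edges. Kortsarz, Langberg, and Nutov~\cite{KLN} extended this to factors of $g-1$ for edge problems with longer cycles, and showed that these problems are at least as hard to approximate as vertex cover. For constant $g$, Guruswami and Lee~\cite{GL14,GL17} proved hardness factors linear in $g$ for bounded-length feedback set problems. These results leave a wide gap when $g$ is part of the input, since a factor of $g$ can then be polynomial in $n$.

The analogous problem for paths suggests that such a loss might be necessary. The linear program for cutting all $s$--$t$ paths is integral, whereas the one for cutting all short $s$--$t$ paths has a polynomial integrality gap~\cite{BEH}. This leaves two questions:
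\begin{enumerate}
\item What is the best approximation ratio for \textsc{Short Cycle Transversal} when $g$ is unrestricted?
\item Do short cycles satisfy an Erd\H{o}s--P\'osa theorem with a bound independent of $g$?
\end{enumerate}
We answer the first question up to a factor of $O(\log\log n)$, and the second in the affirmative.

\subsection{Our Results}

An \emph{element} is an edge or a vertex, according to the version, and cycles are \emph{disjoint} if they share no element. With costs $c\ge0$, the natural relaxation is
\begin{equation}\label{lp}
\min\Big\{\sum_u c_ux_u \;:\; x\ge0,\ \ x(C)\ge1\text{ for every short cycle }C\Big\},\tag{LP}
\end{equation}
where $x(C)$ is the sum of $x$ over the elements of $C$. For unit costs, let $\tau^*$ be the value of \eqref{lp} and let $\tau$ be the size of a smallest transversal. Let $\nu$ be the largest number of disjoint short cycles, so that $\nu\le\tau^*\le\tau$.

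\begin{theorem}\label{thm:alg}
In both versions, there is a deterministic polynomial-time algorithm that finds a transversal of cost $O(\log n)$ times the value of \eqref{lp}. For unit costs, $\tau=O(\tau^*\log(\tau^*+1))$, and a transversal of this size can be found in randomized polynomial time.
\end{theorem}

Our main technical result is that this ratio is nearly optimal.

\begin{theorem}\label{thm:hard}
There is a constant $\varepsilon>0$ such that the following hold in both versions, even for simple graphs with unit lengths and unit costs.
\begin{enumerate}
\item There is no polynomial-time $(\varepsilon\log n/\log\log n)$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$.
\item For every sufficiently large fixed $g$, approximation within $\varepsilon g/\log g$ is NP-hard.
\end{enumerate}
\end{theorem}

For unit lengths, a maximal packing shows that $\tau\le g\nu$. We remove the dependence on $g$.

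\begin{theorem}\label{thm:ep}
In both versions, $\tau=O(\nu\log^2(\nu+1))$. The hidden constant does not depend on the graph, the lengths, or $g$.
\end{theorem}

The first result also has a matroid analogue.

\begin{theorem}\label{thm:matroid}
Let $M$ be a regular matroid on $m\ge2$ elements, given by an independence oracle, with positive lengths and nonnegative costs. There is a randomized polynomial-time algorithm that, with high probability, finds an $O(\log m)$-approximation to the cheapest set meeting every circuit of length at most $g$.
\end{theorem}

\paragraph{Remaining gaps.}
We do not know whether the factor $\log\log n$ in Theorem~\ref{thm:hard} can be removed. Nor do we know whether Theorem~\ref{thm:ep} holds with a single logarithm. Cubic graphs of logarithmic girth, with $g=n$, show that one logarithm is needed there. They also show that the integrality gap in Theorem~\ref{thm:alg} is tight.

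\subsection{Overview of Techniques and AI Disclosure}

\paragraph{A combined length.}
Given a solution $x$ of \eqref{lp}, we assign each cycle the weight $x(C)+\ell(C)/g$. Short cycles have weight at least one because of the first term, and all other cycles because of the second. Hence a path of weight less than $1/2$ is determined by its ends. Every short cycle contains such a path with constant $x$-value, so it suffices to hit $O(n^2)$ paths.

Uniqueness of paths below half the girth is the idea behind Subramanian's bound on the number of near-shortest cycles~\cite{Sub}. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} use it to build path certificates for random deletion, and their counting theorem is the input to Theorem~\ref{thm:matroid}. For cuts, the use of near-minimum solutions to separate and round a covering program appears in work on capacitated network design~\cite{CFLP,CCKK}.

\paragraph{Hardness with bounded degree.}
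A reduction from hitting set must avoid unintended short cycles. Guruswami and Lee~\cite{GL14,GL17} achieve this with a sparse random blow-up of a hypergraph. A graph of degree $\Delta$ and girth $g$ needs $\Delta^{\Omega(g)}$ vertices, however, so large degrees weaken the hardness as a function of $n$.

We first construct a hitting set instance with gap $\Omega(k)$ whose sets are walks of length $O(k\log k)$ in a graph of \emph{constant} degree. Its vertices represent subsets of labels, and we decode a small core of labels, as in the hypergraph vertex cover reduction of Dinur, Guruswami, Khot, and Regev~\cite{DGKR}. We use a pairwise independent family in place of their long code, and we select subsets along an expander walk in the spirit of~\cite{AKS}. A product with a Ramanujan graph then gives large girth while preserving the gap, and multiplies the size by only $2^{O(k\log k)}$.

\paragraph{Packing.}
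For Theorem~\ref{thm:ep}, we sample cycles from an optimal fractional packing. If few pairs intersect, many of the samples are disjoint. Otherwise their union has a large cyclomatic number compared with its total length, and it contains many new disjoint short cycles.

\paragraph{AI Disclosure.}
This paper and its proofs were produced by an AI model, Claude.

\paragraph{Other related work.}
The cographic case of Theorem~\ref{thm:matroid} asks for a set of edges meeting all small cuts, and there a constant factor is known~\cite{BCGI}. Lee~\cite{Lee} proved that, assuming the Unique Games Conjecture, cutting all short $s$--$t$ paths has no constant-factor approximation.

\subsection{Paper Organization}

Section~\ref{sec:prelim} states the known results that we use. Section~\ref{sec:alg} proves Theorems~\ref{thm:alg} and~\ref{thm:matroid}. Section~\ref{sec:walk} constructs the hard family of walks, and Section~\ref{sec:girth} uses it to prove Theorem~\ref{thm:hard}. Section~\ref{sec:ep} proves Theorem~\ref{thm:ep}.

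\section{Preliminaries}\label{sec:prelim}

Graphs are simple unless they are called multigraphs. Input numbers are rational, and $\log$ has base two.

\subsection{Hitting Sets and Girth}

\begin{theorem}[Chv\'atal~\cite{Chv}]\label{thm:greedy}
For a family of $N$ sets, the greedy algorithm finds a hitting set whose cost is at most $1+\ln N$ times that of any fractional hitting set.
\end{theorem}

\begin{theorem}[Haussler and Welzl~\cite{HW}]\label{thm:net}
Consider a finite set system of VC-dimension at most two, a probability measure on its points, and $0<\epsilon\le1/2$. With probability at least $1/2$, an independent sample of $O(\epsilon^{-1}\log\epsilon^{-1})$ points meets every set of measure at least $\epsilon$.
\end{theorem}

The \emph{cyclomatic number} $\cyc(H)$ of a multigraph is $|E(H)|-|V(H)|$ plus the number of components. Deleting an edge decreases it by at most one.

\begin{theorem}[Erd\H{o}s and P\'osa~\cite{EP62}]\label{thm:moore}
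There is a constant $\kappa$ such that every multigraph with $m$ edges and cyclomatic number $s\ge1$ has a cycle with at most $\kappa m\log(s+1)/s$ edges.
\end{theorem}

\subsection{Regular Matroids}

\begin{theorem}[Chandrasekaran, Chekuri, and Zhu~\cite{CCZ}]\label{thm:ccz}
Let $M$ be a regular matroid with $m\ge2$ elements and minimum circuit size $g'$, and let $\alpha\ge1$. Then $M$ has $m^{O(\alpha)}$ circuits of size at most $\alpha g'$. Given an independence oracle, they can be listed in time $m^{O(\alpha)}$ with high probability.
\end{theorem}

\subsection{Label Cover and Expanders}

A \emph{label cover} instance consists of a bipartite graph, a label set $\Sigma$, and a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$, where $u$ is on the left. We call these edges \emph{constraints}. A labeling $\sigma$ satisfies $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$.

\begin{theorem}[\cite{ALMSS,Raz,Fei}]\label{thm:lc}
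For every $j\ge1$, a 3SAT formula of size $n_0$ can be transformed in time $n_0^{O(j)}$ into a label cover instance on a $d$-regular graph, with $d,|\Sigma|\le2^{O(j)}$. If the formula is satisfiable, some labeling satisfies every constraint. Otherwise no labeling satisfies more than a $2^{-j}$ fraction of the constraints.
\end{theorem}

The usual construction is biregular. To make it regular, replace each vertex by as many copies as its degree, and join all copies of adjacent vertices. Choosing one random copy of each vertex shows that soundness is preserved.

The \emph{nontrivial eigenvalues} of a $q$-regular graph are its adjacency eigenvalues with one copy of $q$ removed.

\begin{theorem}[Alon~\cite{Alon}]\label{thm:exp}
For every $\delta>0$ there is a degree $q_0$ such that, for every sufficiently large $D$, one can construct in polynomial time a $q_0$-regular graph on $D$ vertices whose nontrivial eigenvalues have absolute value at most $\delta q_0$.
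\end{theorem}

\begin{theorem}[Lubotzky, Phillips, and Sarnak~\cite{LPS}]\label{thm:lps}
Fix a prime $p\equiv1\pmod4$ and put $q=p+1$. For every $g$, one can construct in time $2^{O(g)}$ a $q$-regular graph of girth greater than $g$ whose nontrivial eigenvalues have absolute value at most $2\sqrt q$.
\end{theorem}

\section{Rounding the Linear Program}\label{sec:alg}

We first describe the paths that the algorithm hits, and then solve and round \eqref{lp}. It suffices to treat the vertex version in which some vertices are undeletable, with $x$ fixed to zero on them. Indeed, for the edge version we subdivide each edge at its midpoint and allow only the midpoints to be deleted.

\subsection{Light Paths}

For $x\ge0$, define positive edge weights
\[
w(uv):=\frac{\ell(uv)}{g}+\frac{x_u+x_v}{2}.
\]
Every cycle satisfies $w(C)=\ell(C)/g+x(C)$. In particular, if $x$ is feasible for \eqref{lp}, then every cycle has weight at least one. Call a path \emph{light} if its weight is less than $1/2$. A single vertex is a light path.

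\begin{lemma}\label{lem:unique}
Suppose that every cycle has weight at least one. Then any two vertices are joined by at most one light path, and the vertex sets of light paths have VC-dimension at most two.
\end{lemma}
\begin{proof}
The union of two distinct light paths with the same ends would contain a cycle of weight less than one.

If three vertices are shattered, they lie on a common light path, say in the order $a,b,c$. Any light path containing $a$ and $c$ contains the unique light $a$--$c$ path, and hence contains $b$. So the subset $\{a,c\}$ is never cut out, a contradiction.
\end{proof}

Under this hypothesis there are at most $n^2$ oriented light paths, and shortest path computations list them all.

\begin{lemma}\label{lem:blocks}
The vertices of a cycle $C$ can be partitioned into at most $2w(C)+1$ consecutive light paths.
\end{lemma}
\begin{proof}
Traverse $C$ once, repeatedly taking a longest light initial segment of the vertices not yet used. Each segment other than the last, together with the edge that follows it, has weight at least $1/2$. These extended segments are edge-disjoint.
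\end{proof}

A \emph{witness} is a light path whose vertices have total $x$-value at least $1/5$.

\begin{lemma}\label{lem:witness}
If $x$ is feasible for \eqref{lp}, then every short cycle contains a witness.
\end{lemma}
\begin{proof}
A short cycle has $w(C)\le1+x(C)$ and $x(C)\ge1$. Lemma~\ref{lem:blocks} partitions it into at most $2x(C)+3\le5x(C)$ light paths. One of them has $x$-value at least $1/5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

\begin{proof}
We solve \eqref{lp} by the ellipsoid method. To separate a point $x\ge0$, first compute a cycle of minimum weight. If its weight is less than one, it is short and its constraint is violated. Otherwise Lemma~\ref{lem:unique} applies. A short cycle with $x(C)<1$ has $w(C)<2$, so by Lemma~\ref{lem:blocks} it consists of at most four light paths joined by edges. We check all $O(n^8)$ possibilities.

Let $x$ be an optimal solution, and list its witnesses. The vector $5x$ is a fractional hitting set for them. By Theorem~\ref{thm:greedy}, applied to the deletable vertices, we can hit all witnesses at cost at most $5(1+2\ln n)\sum_vc_vx_v$. By Lemma~\ref{lem:witness}, this set meets every short cycle.

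For unit costs, we may assume that a short cycle exists, so that $\tau^*\ge1$. Under the probability measure $x/\tau^*$, every witness has measure at least $1/(5\tau^*)$. By Lemma~\ref{lem:unique} and Theorem~\ref{thm:net}, a sample of $O(\tau^*\log(\tau^*+1))$ vertices hits all witnesses with probability at least $1/2$. All sampled vertices are deletable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:matroid}}

\begin{proof}
We may assume that $M$ has a circuit. Consider \eqref{lp} with circuits in place of cycles, and for $x\ge0$ put $w_e=\ell_e/g+x_e$. Form a matroid $M'$ by replacing each element $e$ with $\lceil m\min\{w_e,1\}\rceil$ elements in series. Then $M'$ is regular and has at most $m^2$ elements. Its circuits correspond to those of $M$, and its independence oracle is simulated by that of $M$. A circuit of weight at most $\alpha$ becomes a circuit of size at most $(\alpha+1)m$.

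Use Theorem~\ref{thm:ccz} to find a smallest circuit of $M'$. If its size is less than $m$, the corresponding circuit of $M$ has weight less than one and gives a violated constraint. Otherwise we list all circuits of $M'$ of size at most $3m$. These include every circuit whose constraint is violated. Hence we can solve the linear program with high probability.

Let $x$ be optimal. Every circuit has weight at least one, so the minimum circuit size of $M'$ is at least $m$. For an integer $j\ge1$, a short circuit with $j\le x(C)<j+1$ has weight less than $j+2$. By Theorem~\ref{thm:ccz}, there are at most $m^{bj}$ such circuits, where $b$ is an absolute constant.

Select each element $e$ independently with probability $1-m^{-(b+2)x_e}$. The probability that some short circuit is missed is at most
\[
\sum_{j\ge1}m^{bj}\,m^{-(b+2)j}\le\frac13.
\]
The expected cost is at most $(b+2)\ln m\sum_ec_ex_e$. By Markov's inequality, with probability at least $1/3$ we obtain a transversal that costs at most three times this bound. We test feasibility by separating the indicator vector of the selected set, and repeat to amplify the success probability.
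\end{proof}

\section{Hitting Walks in Bounded-Degree Graphs}\label{sec:walk}

This section proves the following lemma. Section~\ref{sec:clouds} gives the construction, Section~\ref{sec:cover} analyzes a single gadget, and Section~\ref{sec:decode} decodes a labeling.

\begin{lemma}\label{lem:walks}
There are constants $\Delta$ and $\gamma\in(0,1)$ with the following property. Let $k$ be a sufficiently large power of two. From a 3SAT formula of size $n_0$ one can construct, in time $n_0^{O(\log k)}$, a graph $J$ of maximum degree at most $\Delta$, an integer $K=O(k\log k)$, and a polynomial-time test that declares certain subsets of $V(J)$ \emph{blocking}, such that:
\begin{enumerate}
\item If the formula is satisfiable, some set of $|V(J)|/k$ vertices meets every blocking set.
\item Otherwise, for every $S\subseteq V(J)$ with $|S|\le\gamma|V(J)|$, the graph $J-S$ has a walk with $K$ edges whose vertex set is blocking.
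\end{enumerate}
\end{lemma}

\subsection{Clouds and Blocking Sets}\label{sec:clouds}

Apply Theorem~\ref{thm:lc} with $2^{-j}=1/(4k^2)$. Let $\F$ be the smallest field of characteristic two with $|\F|\ge\max\{|\Sigma|,k\}$, and identify $\Sigma$ with a subset of $\F$. Fix $W\subseteq\F$ with $|W|=|\F|/k$. Put
\[
\Omega:=\F^2\times[d],\qquad D:=|\Omega|=k^{O(1)},\qquad
\Omega_a:=\{(\alpha,\beta,i)\in\Omega:\alpha a+\beta\in W\}\quad(a\in\Sigma).
\]
Under the uniform measure on $\Omega$, the events $\Omega_a$ have probability $1/k$ and are pairwise independent.

Set $\delta=1/200$, and let $X$ be the $q_0$-regular graph on $\Omega$ given by Theorem~\ref{thm:exp}. For each vertex $u$ of the label cover instance, the graph $J$ has a \emph{cloud} $\{u\}\times\Omega$ carrying a copy of $X$. Suppose that $uv$ is the $i$th constraint at $u$ and the $i'$th at $v$. For all $\alpha,\beta\in\F$, we join $(u,(\alpha,\beta,i))$ to $(v,(\alpha,\beta,i'))$ by an edge, called a \emph{link}. The links form a perfect matching, every constraint has the same number of links, and $J$ has degree $\Delta=q_0+1$.

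A set $Z\subseteq V(J)$ \emph{covers} the label $a$ at $u$ if it meets $\{u\}\times\Omega_a$. It is \emph{blocking} if there is a constraint $uv$ such that, for every $a\in\Sigma$, the set $Z$ covers $a$ at $u$ or covers $\pi_{uv}(a)$ at $v$. Finally, put
\[
T:=\lfloor16k\ln(2D|\Sigma|)\rfloor+1,\qquad K:=2T+1=O(k\log k).
\]

\subsection{Covering Labels by a Walk}\label{sec:cover}

After a small fraction of a cloud is removed, a single short walk can still cover all but a few labels.

\begin{lemma}\label{lem:core}
Let $S\subseteq\Omega$ with $|S|\le\delta D$. There are a set $\Omega'\subseteq\Omega$ with $|\Omega'|\ge7D/8$ and a set $R\subseteq\Sigma$ with $|R|\le k$ such that the following holds. From every vertex of $\Omega'$ there is a walk with $T$ edges in $X-S$ that meets $\Omega_a$ for every $a\in\Sigma\setminus R$.
\end{lemma}
\begin{proof}
Let $z$ be the positive constant unit vector in $\mathbb R^\Omega$. The transition matrix of the random walk on $X$ is $P=zz^\top+P_0$, where $\|P_0\|\le\delta$. Let $\Pi$ be the coordinate projection onto $\Omega\setminus S$, and put
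\[
A:=\Pi P\Pi=(\Pi z)(\Pi z)^\top+\Pi P_0\Pi.
\]
Since $\|\Pi z\|^2\ge1-\delta$, the largest eigenvalue $\rho$ of $A$ is at least $1-2\delta$. All other eigenvalues lie in $[-\delta,\delta]$. As $A$ is entrywise nonnegative, $\rho$ has a nonnegative unit eigenvector $f$.

We first define $\Omega'$. From $\rho=f^\top Af\le\langle f,z\rangle^2+\delta$ we obtain $\langle f,z\rangle\ge1-3\delta$, and so $\|f-z\|^2\le6\delta$. Let
\[
\Omega':=\{\omega:f(\omega)\ge1/(2\sqrt D)\}.
\]
Each vertex outside $\Omega'$ contributes more than $1/(4D)$ to $\|f-z\|^2$. Hence $|\Omega\setminus\Omega'|\le24\delta D\le D/8$.

Next, let $R$ be the set of labels $a$ with $|\Omega_a\cap\Omega'|<D/(2k)$. Under the uniform measure, the functions $\phi_a=\mathbf 1_{\Omega_a}-1/k$ are orthogonal, and $0<\Ex\phi_a^2\le1/k$. For $a\in R$,
\[
\Ex[\mathbf 1_{\Omega\setminus\Omega'}\,\phi_a]\ge\frac1{2k}-\frac1{8k}=\frac3{8k}.
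\]
Bessel's inequality gives $|R|\cdot9/(64k)\le1/8$, so $|R|\le k$.

Now fix $a\in\Sigma\setminus R$, and let $A_a$ be $A$ with the rows and columns in $\Omega_a$ set to zero. The restriction of $f$ to $\Omega_a$ has squared norm at least $1/(8k)$. Thus every unit vector $h$ vanishing on $\Omega_a$ has $\langle h,f\rangle^2\le1-1/(8k)$, and
\[
|h^\top Ah|\le\delta+(\rho-\delta)\langle h,f\rangle^2\le\rho\Big(1-\frac1{16k}\Big).
\]
It follows that $\|A_a\|\le\rho e^{-1/(16k)}$.

Take a random walk with $T$ steps from $\omega\in\Omega'$. The probability that it avoids $S$ is
\[
(A^T\mathbf 1)(\omega)\ge(A^Tf)(\omega)\ge\frac{\rho^T}{2\sqrt D},
\]
where $A^T$ is the $T$th power of $A$. The probability that it avoids $S\cup\Omega_a$ is
\[
(A_a^T\mathbf 1)(\omega)\le\sqrt D\,\rho^Te^{-T/(16k)}<\frac{\rho^T}{2\sqrt D\,|\Sigma|}.
\]
A union bound over $a\in\Sigma\setminus R$ shows that the required walk exists.
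\end{proof}

\subsection{Proof of Lemma~\ref{lem:walks}}\label{sec:decode}

\begin{proof}
Suppose that a labeling $\sigma$ satisfies every constraint. The set $\bigcup_u\{u\}\times\Omega_{\sigma(u)}$ has $|V(J)|/k$ vertices. It meets every blocking set, as we see by taking $a=\sigma(u)$ in the definition.

Now suppose that the formula is unsatisfiable. Put $\gamma=\delta/8$, and let $|S|\le\gamma|V(J)|$. At most one eighth of the clouds contain more than $\delta D$ vertices of $S$. Apply Lemma~\ref{lem:core} to each other cloud $u$ to obtain $\Omega'_u$ and $R_u$, and call the vertices of $\{u\}\times\Omega'_u$ \emph{good}. At most a quarter of the vertices of $J$ are not good. Therefore at least half of the links have two good ends, and at least half of the constraints have such a link.

Let $uv$ be one of these constraints. Join the walks from the two ends of its link by the link itself. This gives a walk with $K$ edges in $J-S$ that covers all labels outside $R_u$ at $u$, and all labels outside $R_v$ at $v$. If its vertex set is not blocking, some $a\in R_u$ has $\pi_{uv}(a)\in R_v$.

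If none of these walks is blocking, choose each label $\sigma(u)$ independently and uniformly from $R_u$, or arbitrarily when $R_u$ is empty or undefined. In expectation, $\sigma$ satisfies at least a $1/(2k^2)$ fraction of the constraints. This contradicts the soundness bound $1/(4k^2)$.
\end{proof}

\section{From Walks to Short Cycles}\label{sec:girth}

We now replace $J$ by a graph of large girth in which walks can still be followed after deletions. We then close the relevant paths into cycles. Throughout this section, $J$ and $K$ come from Lemma~\ref{lem:walks}, and $g\ge3K$ is an integer.

\subsection{A Product of Large Girth}

Put $\chi=4\Delta$ and $\eta=1/(8\chi)$. Greedily give each edge of $J$ two colors from $[\chi]$, so that no color appears twice at a vertex. Fix a prime $p\equiv1\pmod 4$ with $q=p+1>128\chi^2$. Let $\Gamma$ be the graph from Theorem~\ref{thm:lps}, and let $N_0=2^{O(g)}$ be its number of vertices.

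Since $q$ is even, Petersen's theorem decomposes $\Gamma$ into $q/2$ two-factors, in polynomial time. By grouping these, we obtain edge-disjoint spanning regular subgraphs $\Gamma_1,\dots,\Gamma_\chi$, each of degree $2\lfloor q/(2\chi)\rfloor\ge q/(2\chi)$.

\begin{lemma}\label{lem:expand}
For every $i$, each set of at least $\eta N_0$ vertices has at least $2\eta N_0$ neighbors in $\Gamma_i$, counting neighbors inside the set.
\end{lemma}
\begin{proof}
Suppose that $|Y|\ge\eta N_0$ and that its neighbor set $Y'$ has $|Y'|<2\eta N_0$. The expander mixing lemma in $\Gamma$ gives
\[
\frac{q}{2\chi}|Y|\le\frac{q|Y||Y'|}{N_0}+2\sqrt{q|Y||Y'|}.
\]
Dividing by $q|Y|$ yields $1/(2\chi)\le1/(4\chi)+2\sqrt{2/q}$. This contradicts $q>128\chi^2$.
\end{proof}

Define a graph $H$ on $V(J)\times V(\Gamma)$ as follows. The vertices $(v,y)$ and $(v',y')$ are adjacent if $vv'\in E(J)$ and $yy'\in E(\Gamma_i)$ for one of the two colors $i$ of $vv'$. Put $N=|V(H)|$.

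\begin{lemma}\label{lem:girth}
The graph $H$ has maximum degree at most $q$ and girth greater than $g$.
\end{lemma}
\begin{proof}
Let $(v',y')$ be a neighbor of $(v,y)$. The edge $yy'$ determines the color $i$, and this color determines $v'$. So distinct neighbors of $(v,y)$ project to distinct neighbors of $y$, which gives the degree bound. It also shows that a cycle of $H$ projects to a closed walk in $\Gamma$ that never immediately reverses an edge. Such a walk contains a cycle of $\Gamma$.
\end{proof}

Call a path of $H$ \emph{designated} if it has $K$ edges and its vertex set projects to a blocking subset of $V(J)$.

\begin{lemma}\label{lem:lift}
If the formula is satisfiable, some set of $N/k$ vertices meets every designated path. Otherwise every such set has more than $\eta\gamma N$ vertices.
\end{lemma}
\begin{proof}
In the first case, take all vertices above the set given by Lemma~\ref{lem:walks}.

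In the second case, let $U\subseteq V(H)$ with $|U|\le\eta\gamma N$. Let $S$ consist of the vertices $v\in V(J)$ that have more than $\eta N_0$ vertices of $U$ above them. Then $|S|\le\gamma|V(J)|$, so $J-S$ has a walk $v_0,\dots,v_K$ whose vertex set is blocking. Choose a color $i_j$ of each edge $v_{j-1}v_j$ so that consecutive colors differ. This is possible because every edge has two colors.

Let $Y_0=\{y:(v_0,y)\notin U\}$. For $j\ge1$, let $Y_j$ consist of the neighbors $y$ of $Y_{j-1}$ in $\Gamma_{i_j}$ with $(v_j,y)\notin U$. By Lemma~\ref{lem:expand} and induction, $|Y_j|\ge\eta N_0$ for all $j$. Tracing back from a point of $Y_K$ gives a walk in $H-U$ above $v_0,\dots,v_K$. Consecutive edges of this walk are distinct, because their colors differ. Since $H$ has girth greater than $K$, the walk is a path. It is designated and avoids $U$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

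\begin{proof}
Construct $G$ from $H$ as follows. For each designated path $Q$, add $N+1$ paths with $g-K$ edges between the ends of $Q$, each with its own new internal vertices. We call these the \emph{closers} of $Q$. All lengths and costs are one. There are at most $Nq^K$ designated paths, so the construction takes time $n_0^{O(\log k)}2^{O(g)}$.

We claim that the short cycles of $G$ are exactly the unions of a designated path with one of its closers. By Lemma~\ref{lem:girth}, a short cycle contains a closer. It cannot contain two, because $2(g-K)>g$. So it consists of a closer of some $Q$ and a path of $H$ with at most $K$ edges between the ends of $Q$. Since $H$ has girth greater than $2K$, that path is $Q$.

If the formula is satisfiable, Lemma~\ref{lem:lift} gives a vertex transversal of size $N/k$. The edges of $H$ incident with it form an edge transversal of size at most $qN/k$.

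Suppose that the formula is unsatisfiable, and consider a transversal of size at most $N$ in either version. For every designated $Q$, some closer of $Q$ has no deleted edge or internal vertex. Hence the transversal meets $Q$ itself. Keep its elements in $H$, and in the edge version replace each by one of its ends. Lemma~\ref{lem:lift} now shows that the transversal has more than $\eta\gamma N$ elements. Thus, in both versions, the two cases are separated by a factor of $\eta\gamma k/q=\Omega(k)$.

For the first statement, choose $k$ with $\log n_0\le k<2\log n_0$, and put $g=3K$. The running time and the number $n$ of vertices are at most $2^{O(k\log k)}=n_0^{O(\log\log n_0)}$. It follows that $k=\Omega(\log n/\log\log n)$.

For the second statement, fix a large $g$. Since $K=O(k\log k)$, we can choose $k=\Omega(g/\log g)$ with $3K\le g$. The reduction then runs in polynomial time.
\end{proof}

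\section{Packing and Covering Short Cycles}\label{sec:ep}

Theorem~\ref{thm:alg} bounds $\tau$ in terms of $\tau^*$, so it remains to bound $\tau^*$ in terms of $\nu$. We first extract short cycles from a dense graph of small total length. We then apply this to the union of a random sample of cycles.

\subsection{Dense Graphs of Small Total Length}

\begin{lemma}\label{lem:dense}
There is a constant $B$ such that the following holds for every integer $t\ge2$. Let $H$ have total length at most $tg$, and suppose that $|E(H)|-|V(H)|\ge Bt\log t$. Then $H$ has $t$ edge-disjoint short cycles. If $H$ has maximum degree at most four, it has $t$ vertex-disjoint short cycles.
\end{lemma}
\begin{proof}
Delete edges until the cyclomatic number is exactly $s=\lceil Bt\log t\rceil$. Repeatedly remove vertices of degree at most one. Then suppress the vertices of degree two, adding up lengths and turning each cycle component into a loop. The resulting multigraph $H_0$ has cyclomatic number $s$. Each component is a loop or has minimum degree at least three, so $H_0$ has at most $3s$ edges.

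Put $r=\lceil6\kappa\log(s+1)\rceil$. By Theorem~\ref{thm:moore}, every subgraph of $H_0$ with cyclomatic number at least $s/2$ has a cycle with at most $r$ edges. Since $r=O(\log B+\log t)$, we can fix $B$ so that $5tr\le s/2$ for all $t\ge2$.

Delete the edges of $H_0$ that are longer than $g/r$. There are at most $tr$ of them. Now repeat the following step $t$ times: select a cycle with at most $r$ edges, which is necessarily short, and delete its edges. When the degrees are at most four, delete all edges incident with its vertices instead. At most $5tr$ edges are deleted in total, so every step is possible. The selected cycles correspond to the required cycles of $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ep}}

\begin{proof}
By Theorem~\ref{thm:alg}, it suffices to prove that $\tau^*=O(\nu\log(\nu+1))$. We may assume that $\nu\ge1$ and that $t:=\lfloor\tau^*/8\rfloor\ge2$. By linear programming duality, there is a distribution on short cycles that uses each element with probability at most $1/\tau^*\le1/(8t)$. Draw independent samples $C_1,\dots,C_t$, and let $H$ be their union. Its total length is at most $tg$, and its minimum degree is at least two.

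In the vertex version, a \emph{port} is a vertex $v$. A cycle through $v$ \emph{uses} this port, and its \emph{type} there is its pair of edges at $v$. In the edge version, a port is an incident vertex--edge pair $(v,e)$. A cycle through $e$ uses this port, and its type is its other edge at $v$. In either version, two distinct cycles that are not disjoint use some common port with different types. Call a port \emph{split} if two of the samples use it with different types, and let $Z$ be the number of split ports.

We first bound the number of intersecting pairs. For a port $h$, let $p_h$ be the probability that $C_1$ and $C_2$ use $h$ with different types. Considering the outcomes in which exactly two samples use $h$ gives
\[
\Pr[h\text{ is split}]\ge\binom t2p_h\Big(1-\frac1{8t}\Big)^{t-2}\ge\frac78\binom t2p_h.
\]
Also, $\Pr[C_1=C_2]\le1/(8t)$. Hence the expected number of pairs of samples that are not disjoint is at most $2\Ex Z+t$. Tur\'an's theorem, applied to an outcome with at most this many pairs, gives
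\[
\nu\ge\frac{t^2}{4\Ex Z+3t}.
\]
If $\Ex Z\le6Bt\log t$, then $\nu=\Omega(t/\log t)$, as required. We assume from now on that $\Ex Z>6Bt\log t$, and show that $\nu\ge t$.

In the edge version, a split port $(v,e)$ has $e\in E(H)$ and $\deg_H(v)\ge3$. Therefore
\[
Z\le\sum_{v:\,\deg_H(v)\ge3}\deg_H(v)\le3\sum_{v\in V(H)}(\deg_H(v)-2)=6\big(|E(H)|-|V(H)|\big).
\]
Some outcome thus satisfies the hypothesis of Lemma~\ref{lem:dense}.

In the vertex version, the split vertices are exactly those of degree at least three, so $|E(H)|-|V(H)|\ge Z/2$. Let $Y=\sum_v\max\{\deg_H(v)-4,0\}$. Reveal the samples in order. When a vertex first becomes split, its degree is at most four. Conditioned on the samples revealed so far, the later samples increase its degree by at most $2t/(8t)=1/4$ in expectation. Hence $\Ex Y\le\Ex Z/4$.

Deleting at most $Y$ edges gives a spanning subgraph $H'$ of maximum degree at most four, with
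\[
\Ex\big[|E(H')|-|V(H')|\big]\ge\frac{\Ex Z}{4}\ge Bt\log t.
\]
Lemma~\ref{lem:dense} again applies to some outcome, and gives $t$ vertex-disjoint short cycles.
\end{proof}

\end{document}
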